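\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bz}{\mathbf z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\im}{Im}
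\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Singularities and Stability of Irreducible\\ Vector Dyson Equations at All Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the boundary exponents of the solution of
\[
-\frac1{m(z)}=z\one-\ba+Sm(z),\qquad z\in\Cp,
\]
for every $\ba\in\R^d$ and every irreducible nonnegative matrix $S$. At a real energy where $m$ stays bounded, it is analytic, or has a square-root edge, or has a cubic-root cusp. At an energy where $m$ is unbounded, the blow-up exponent is a rational number in $[1/3,1]$, and every such number occurs. We determine $\|(I-m(z)^2S)^{-1}\|$ up to constant factors on the whole upper half-plane and prove the matching nonlinear stability estimate. Huang, Su and Xu had treated symmetric and non-backtracking matrices, away from the energies of blow-up. Both restrictions are removed here.
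\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\ba\in\R^d$ and let $S=(s_{ij})$ be a $d\times d$ matrix with nonnegative entries. For $z$ in the upper half-plane $\Cp$, the \emph{vector Dyson equation}
\begin{equation}\label{eq.DE}
-\frac1{m(z)}=z\one-\ba+Sm(z)
\end{equation}
has one solution $m(z)$ in $\Cp^d$. Two questions about it are basic for local spectral analysis: which singularities $m$ can develop on the real axis, and how strongly an error in \eqref{eq.DE} is amplified in the solution.

Symmetric matrices $S$ arise as variance profiles of random matrices. Ajanki, Erd\H os and Kr\"uger \cite{AEK17,AEK19} showed, under primitivity and boundedness assumptions, that the only singularities are square-root edges and cubic-root cusps. The matrix-valued theory is in \cite{AltEK}. For symmetric $S$ and $\ba=0$, Kr\"uger and Renfrew \cite{KR} proved that a singularity at the origin is either an atom or a blow-up of the density with exponent $\ell/(\ell+2)$, where $\ell\ge1$ is an integer. Kolupaiev \cite{Kol} found these exponents independently for special profiles, and Kargin \cite{Kar} found them for matrix semicircular elements with two generators.

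Non-symmetric matrices $S$ arise from the recursion for Green functions on trees of finite cone type. Square-root behavior at the outer spectral edges of such trees is due to Nagnibeda and Woess \cite{NW}. Keller, Lenz and Warzel \cite{KLW} established the band structure when $S$ is primitive with positive diagonal. Algebraicity of the Green functions is discussed in \cite{AS,ABS}. For universal covers of finite graphs, Avni, Breuer and Simon \cite{ABS} asked whether all branch points are of square-root type. Cubic roots do occur; see the recent account by Watanabe \cite{Wat}.

The closest earlier work is that of Huang, Su and Xu \cite{HSX}. For irreducible $S$ they showed that $m$ is unbounded at only finitely many energies and is H\"older continuous elsewhere, with an unspecified exponent. Their edge and cusp classification and the corresponding stability estimates \cite[Theorems 2.7--2.9]{HSX} require one of two further assumptions:
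\begin{itemize}
\item[(Sym)] $S$ is symmetric;
\item[(NB)] $S$ is the unweighted non-backtracking matrix of a connected graph of minimal degree at least three, and $\ba$ depends only on the terminal vertex of an edge.
\end{itemize}
These theorems exclude the energies at which $m$ is unbounded. They are the deterministic input for the local law for random lifts by Huang and Xu \cite{HX}, which excludes singular energies as well.

\subsection{Challenges, New Ideas and Contributions}

We assume only that $S$ is irreducible, and we treat every real energy. There are three difficulties.

\textit{Singularities.}
Near a regular zero of the density, \eqref{eq.DE} reduces to a scalar equation $z-\tau=b\theta^k+\cdots$. The bound $k\le3$ is obtained in \cite{HSX} by an argument specific to (Sym) and (NB). We deduce it from uniqueness: if $k\ge4$, continuing $m$ once around $\tau$ gives a second solution in $\Cp^d$. At a singular energy the components of $m$ have different orders of magnitude, and the scalar reduction is not available. There we use a variance identity for the Markov chain associated with $\im m$. It shows that if all exponents were below $1/3$ in modulus, all components would have the same angular behavior, and the uniqueness argument would apply again.

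\textit{Linear Stability.}
The example in \cite[Appendix A]{HSX} shows that $I-m^2S$ can be singular inside the bulk. We show that each such energy carries a whole disc of exact solutions. This determines the order of the instability, and it implies that $m$ is still analytic there. At edges, cusps and singular energies, the size of $(I-m^2S)^{-1}$ follows from one conservation identity.

\textit{Nonlinear Stability.}
At a singular energy $\tau$, we continue the solution analytically in the error term, up to errors of order $|z-\tau|$. The Schwarz lemma controls the Taylor coefficients on the vertical line above $\tau$. Algebraicity transfers this control to all directions.

Several tools are borrowed. The Markov normalization and the cycle condition for resonances are from \cite{HSX}, as is the selection of a branch by continuity in this setting. The variance identity is an infinitesimal form of the hyperbolic contraction estimates of \cite{FHS,KLW}. The examples in Appendix~\ref{app} use the averaging of exponents found in \cite{KR}.

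\subsection{Preliminaries}

\paragraph{Notation}
Operations on vectors and inequalities between them are componentwise, and a vector in a matrix product stands for a diagonal matrix. We write $\langle w\rangle=\sum_iw_i$ and $|w|_\infty=\max_i|w_i|$. The norm $\|\cdot\|$ is the maximal absolute row sum, and $\rho(\cdot)$ is the spectral radius. We write $i\to j$, and call $j$ a \emph{successor} of $i$, if $s_{ij}>0$. Throughout, $\eta=\im z$, and $\omega=z-\tau$ once a real energy $\tau$ has been fixed. The phrase ``near $\tau$'' refers to a small half-disc $\{z\in\Cp:|\omega|<\epsilon\}$.

\paragraph{Conventions}
The matrix $S$ is always nonnegative and \emph{irreducible}: $S\ne0$ and the directed graph just defined is strongly connected. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\ba$, $S$ and the fixed energy $\tau$, but not on $z$.

\paragraph{Auxiliary Results}
Besides the Perron--Frobenius theorem, we use three known facts.

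\begin{lemma}[{\cite[Theorem 2.1]{HRS}, \cite[Theorem 2.1]{HSX}}]\label{lem.unique}
For each $\bz\in\Cp^d$, the equation $-1/M=\bz-\ba+SM$ has exactly one solution $M(\bz)\in\Cp^d$. Each component of $m(z)=M(z\one)$ is the Stieltjes transform of a compactly supported probability measure $\tilde v_i$.
\end{lemma}

\begin{lemma}[Wielandt; {\cite[Theorem 8.4.5]{HJ}}]\label{lem.W}
Let $A$ be nonnegative and irreducible, and let $|B_{ij}|\le A_{ij}$ for all $i,j$. Then $\rho(B)\le\rho(A)$. If $\rho(A)$ is an eigenvalue of $B$, then $B=DAD^{-1}$ with $D$ diagonal and unitary.
\end{lemma}

\begin{lemma}[Artin]\label{lem.Artin}
A formal power series in several complex variables is convergent if it is a root of a nonzero polynomial whose coefficients are convergent power series.
\end{lemma}

Indeed, by \cite[Theorem 1.2]{Artin} such a series agrees to any prescribed order with a convergent root, and the polynomial has only finitely many roots.

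\section{Main results}

The solution is an algebraic function; see Section~\ref{sec.exp}. Hence for each $\tau\in\R$ there is a rational number $\gamma(\tau)\in[-1,1]$ such that
\begin{equation}\label{def.gamma}
\langle\im m(\tau+\ii\eta)\rangle\sim\eta^{\gamma(\tau)},\qquad \eta\downarrow0 .
\end{equation}
We call $\tau$ \emph{singular} if $\gamma(\tau)<0$ and \emph{regular} otherwise. The set $\cA$ of singular energies is finite, and $m$ extends continuously to $\overline{\Cp}\setminus\cA$. The measure $\tilde v_i$ consists of the density $v_i=\pi^{-1}\im m_i$ and of possible atoms in $\cA$ \cite[Theorem 2.3]{HSX}.

Our first result removes (Sym) and (NB) from \cite[Theorem 2.7]{HSX}.

\begin{theorem}[Regular energies]\label{thm.regular}
Each regular energy $\tau$ is of exactly one of the following types. Here $b_1,\dots,b_d$ denote positive constants.
\begin{itemize}
\item \emph{Gap}, $\gamma(\tau)=1$. The solution is holomorphic at $\tau$, and $v=0$ in a neighborhood of $\tau$.
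\item \emph{Edge}, $\gamma(\tau)=1/2$. For one choice of sign and all small $x>0$,
\[
v_i(\tau\pm x)=b_ix^{1/2}+O(x),\qquad v_i(\tau\mp x)=0 .
\]
\item \emph{Cusp}, $\gamma(\tau)=1/3$. As $x\to0$,
\[
v_i(\tau+x)=b_i|x|^{1/3}+O(|x|^{2/3}).
\]
\item \emph{Bulk}, $\gamma(\tau)=0$. The solution is holomorphic at $\tau$, and $v(\tau)>0$.
\end{itemize}
At an edge or a cusp, $m$ is a holomorphic function of $(z-\tau)^{\gamma(\tau)}$. In particular, $m$ is $1/3$-H\"older continuous on compact subsets of $\overline{\Cp}\setminus\cA$.
\end{theorem}

Since cusps exist \cite{AEK17,AEK19}, the H\"older exponent is optimal. The next result covers the remaining energies.

\begin{theorem}[Singular energies]\label{thm.singular}
Let $\tau\in\cA$ and $\sigma=-\gamma(\tau)$. Then $|m(z)|_\infty\sim|z-\tau|^{-\sigma}$ near $\tau$, and
\[
\sigma\in\Q\cap[1/3,1].
\]
We have $\sigma=1$ exactly when some $\tilde v_i$ has an atom at $\tau$. If $\sigma<1$, then
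\[
\langle v(\tau\pm x)\rangle=(c_\pm+o(1))\,x^{-\sigma},\qquad x\downarrow0,
\]
with $c_\pm\ge0$ not both zero. If $v$ vanishes identically on one side of $\tau$, then $\sigma\ge1/2$.

Conversely, every rational $\sigma\in[1/3,1]$ occurs for some irreducible $S$ with $\ba=0$. Every rational $\sigma\in[1/2,1)$ occurs for some $\ba$ and irreducible $S$, with $v$ vanishing on one side of $\tau$.
\end{theorem}

Thus the set of all possible values of $\gamma$ is exactly
\[
\{1,\tfrac12,\tfrac13,0\}\cup\bigl(\Q\cap[-1,-\tfrac13]\bigr).
\]
For example, $\sigma=2/5$ occurs with $\ba=0$. By \cite{KR}, this is impossible for symmetric $S$.

\begin{definition}[Resonances and exceptional energies]
A bulk energy $\tau$ is a \emph{resonance} if $\prod_{i\in\mathcal C}m_i(\tau)\in\R$ for every directed cycle $\mathcal C$ of $S$. Let $\cZ$ be the set of resonances. The \emph{exceptional set} $\cX$ consists of the edges, cusps, resonances and singular energies. We put
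\[
\delta(z):=\min\{1,\dist(z,\cX)\},\qquad K(z):=(I-m(z)^2S)^{-1}.
\]
\end{definition}

There are no resonances if some $s_{ii}$ is positive. For a cyclic permutation matrix with $\ba=0$, they are the points $2\cos(\pi k/d)$, $0<k<d$. Under (Sym) or (NB) there is at most one, by \cite[Theorem 2.8]{HSX} and Proposition~\ref{pro.bulk} below.

\begin{theorem}[Linear stability]\label{thm.linear}
The set $\cX$ is finite, and
\begin{equation}\label{eq.linear}
\|K(z)\|\sim1+|m'(z)|_\infty+\frac1{\dist(z,\cZ)}\qquad\text{for all }z\in\Cp,
\end{equation}
where the last term is zero if $\cZ=\varnothing$. More explicitly, $\|K(z)\|\sim1$ outside any fixed neighborhood of $\cX$, and near each $\tau\in\cX$,
\begin{equation}\label{eq.linear-local}
\|K(z)\|\sim|z-\tau|^{\gamma(\tau)-1}.
\end{equation}
Moreover, $\|K(z)m(z)^2\|\sim\|K(z)\|$ on bounded subsets of $\Cp$.
\end{theorem}

The exponent in \eqref{eq.linear-local} is $-1/2$ at an edge, $-2/3$ at a cusp, $-1$ at a resonance and $-1-\sigma$ at a singular energy. Even under (Sym) or (NB), \cite[Theorem 2.8]{HSX} gives only the upper bound at cusps, and no estimate at singular energies.

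For a vector $g$ with nonzero entries, define the residual
\[
\cR(g,z):=-\frac1g-z\one+\ba-Sg .
\]

\begin{theorem}[Nonlinear stability]\label{thm.nonlinear}
\leavevmode
\begin{enumerate}
\item[(i)] \emph{All energies.} There is $c>0$ with the following property. Let $(z_t,g_t)_{0\le t\le1}$ be a continuous path in $\Cp\times(\C\setminus\{0\})^d$, and put $\cR_t=\cR(g_t,z_t)$. Assume that $g_0\in\Cp^d$, that $|\cR_0|_\infty<\im z_0$, and that $|\cR_t|_\infty<c\,\delta(z_t)$ for all $t$. Then
\[
|g_t-m(z_t)|_\infty\lesssim\|K(z_t)\|\,|\cR_t|_\infty,\qquad 0\le t\le1 .
\]
\item[(ii)] \emph{Edges and cusps.} Fix an edge or cusp $\tau$ and a height $\eta_0>0$. Let $z=E+\ii\eta$, and let $(g_t)_{\eta\le t\le\eta_0}$ be continuous, with $g_{\eta_0}\in\Cp^d$ and $|\cR(g_t,E+\ii t)|_\infty\le\cE$ for all $t$. If $\cE+|z-\tau|$ is sufficiently small, then
\[
|g_\eta-m(z)|_\infty\lesssim\frac{\cE}{(\cE+|z-\tau|)^{1-\gamma(\tau)}} .
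\]
\item[(iii)] \emph{Resonances.} Fix $\tau\in\cZ$. Let $\ell(g,z)$ be a scalar holomorphic function near $(m(\tau),\tau)$ whose $g$-derivative at that point does not vanish on the line $\ker(I-m(\tau)^2S)$. If $|z-\tau|+|g-m(\tau)|_\infty$ is sufficiently small, then
\[
|g-m(z)|_\infty\lesssim|\cR(g,z)|_\infty+|\ell(g,z)-\ell(m(z),z)| .
\]
\end{enumerate}
The constants in (ii) and (iii) may also depend on $\eta_0$ and $\ell$, respectively.
\end{theorem}

Parts (ii) and (iii) extend the corresponding parts of \cite[Theorem 2.9]{HSX}. Parts (i) and (ii) do not assume that $g_t$ is close to $m$.

Part (i) is optimal in two respects. First, the derivative of the solution with respect to the residual is $Km^2$, so the factor $\|K\|$ cannot be improved for bounded $z$. Second, (i) is false with $c=1$ whenever there is a singular energy $\tau$. To see this, fix $z$ near $\tau$ and let $z'$ move from $z$ straight towards $\tau$. Then $g=m(z')$ is unbounded, while its residual at $z$ has norm $|z'-z|<\delta(z)$.

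The results apply to periodic Jacobi operators with arbitrary weights and with vertices of degree two. Let $\mathcal G$ be a finite connected simple graph of minimal degree at least two that is not a cycle. Give it real potentials $a_x$ and nonzero real edge weights $b_{xy}=b_{yx}$. On the universal cover, the Green functions of the branches and of the whole tree satisfy
\begin{equation}\label{eq.tree}
-\frac1{m_{xy}}=h_y-b_{xy}^2m_{yx},\qquad G_x=-\frac1{h_x},\qquad h_x:=z-a_x+\sum_{y\sim x}b_{xy}^2m_{xy};
\end{equation}
see \cite{ABS}. The first equation is \eqref{eq.DE} with a weighted non-backtracking matrix $S$, which is irreducible \cite{KS}.

\begin{corollary}\label{cor.tree}
At each regular energy of \eqref{eq.tree}, every $G_x$ is finite, and the spectral density $\pi^{-1}\im G_x$ has the behavior described for $v_i$ in Theorem~\ref{thm.regular}.
\end{corollary}

\begin{remark}
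Irreducibility is necessary. For $S=\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr)$ and $\ba=(0,-1)$ we have $m_2(z)=m_{\rm sc}(z+1+m_{\rm sc}(z))$, where $m_{\rm sc}$ is the Stieltjes transform of the semicircle law. This function is bounded and has a fourth-root singularity at $z=2$.

As in \cite{HSX}, the constants depend on the model, and we claim no uniformity in $d$. We also do not determine which ratios $c_+:c_-$ occur in Theorem~\ref{thm.singular}.
\end{remark}

\section{Boundary exponents}\label{sec.exp}

\subsection{A substochastic matrix}

Write $y=\im m(z)$. The imaginary part of \eqref{eq.DE} reads
\begin{equation}\label{eq.im}
y=|m|^2(\eta\one+Sy).
\end{equation}
Thus $|m|^2Sy<y$, so $\rho(|m|^2S)<1$ and $K(z)$ exists. The same argument applies to $M(\bz)$, which is therefore holomorphic by uniqueness and the implicit function theorem. With $L:=Km^2=(m^{-2}-S)^{-1}$, we have
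\begin{equation}\label{eq.KL}
m'=L\one,\qquad K=I+LS .
\end{equation}
Define
\[
P_{ij}:=\frac{s_{ij}y_j}{\eta+(Sy)_i},\qquad
\kappa_i:=\frac{\eta}{\eta+(Sy)_i},\qquad
U_i:=\frac{m_i^2}{|m_i|^2},\qquad
u_i:=\frac{\eta m_i'}{y_i}.
\]
Then $P\one+\kappa=\one$, and \eqref{eq.im} gives $UP=y^{-1}m^2Sy$. The differentiated equation $m'=m^2(\one+Sm')$ becomes
\begin{equation}\label{eq.u}
u=U(Pu+\kappa).
\end{equation}

\begin{lemma}\label{lem.flow}
Let $s_*:=\min_j\sum_ls_{jl}>0$. For all $z\in\Cp$ and all $i$,
\begin{gather}
|m_i'|\le\sum_j|L_{ij}|\le\frac{y_i}{\eta},\label{eq.upper}\\
\|K\|\ge s_*|m_i'|-(1-|u_i|)\,\frac{y_i}{\min_ly_l}.\label{eq.lower}
\end{gather}
\end{lemma}

\begin{proof}
Let $G=(I-UP)^{-1}$, so that $G_{ij}=K_{ij}y_j/y_i$. Since $G=I+GUP$, the numbers
\[
\Delta_l:=\delta_{il}+\sum_j|G_{ij}|P_{jl}-|G_{il}|
\]
are nonnegative. Their sum is
\[
\sum_l\Delta_l=1-\sum_j|G_{ij}|\kappa_j=1-\frac\eta{y_i}\sum_j|L_{ij}|\le1-|u_i| .
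\]
This proves \eqref{eq.upper}. Next, $(y_i/y_l)|G_{ij}|P_{jl}=|L_{ij}|s_{jl}$. Therefore
\[
\sum_l|K_{il}|=\sum_l\frac{y_i}{y_l}|G_{il}|\ge\sum_{j,l}|L_{ij}|s_{jl}-\sum_l\frac{y_i}{y_l}\Delta_l,
\]
which gives \eqref{eq.lower}.
\end{proof}

\subsection{Puiseux expansions}

Consider a derivation of the field $\C(\bz,M)$ that vanishes on $\C(\bz)$. Applied to the equation for $M$, it maps $M$ into the kernel of $I-M^2S$, so it is zero. In characteristic zero this means that each $M_i$ is algebraic over $\C(\bz)$. In the same way, each $m_i$ is algebraic over $\C(z)$; compare \cite{AS,ABS}.

Fix $\tau\in\R$. For some $n$, the solution near $\tau$ is a convergent Laurent series in $\omega^{1/n}$ with finitely many negative terms, where $0<\arg\omega<\pi$. The same holds for $m'$, $K$ and $L$. The norm of a nonzero series of this kind is comparable to a power of $|\omega|$. Hence:
\begin{equation}\label{eq.vertical}
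\text{the orders of $m$, $m'$, $K$ and $L$ near $\tau$ can be read off on the line $\omega=\ii\eta$.}
\end{equation}

If $m_i$ has a limit in $\Cp$ at $\tau$, put $\gamma_i=0$. Otherwise
\begin{equation}\label{eq.lead}
m_i(z)=x_i+c_i\omega^{\gamma_i}(1+o(1)),\qquad x_i\in\R,\quad c_i\ne0,\quad\gamma_i\in\Q\setminus\{0\}.
\end{equation}
Since $\im m_i>0$, the function $\im(c_ie^{\ii\gamma_i\vartheta})$ is nonnegative for $0<\vartheta<\pi$, and hence positive there. Let $\Theta_i\supset(0,\pi)$ be the maximal open interval on which it is positive. Its length is $\pi/|\gamma_i|$, so $|\gamma_i|\le1$. Put $\phi_i=\arg(c_ie^{\ii\pi\gamma_i/2})\in(0,\pi)$, and note that $\phi_i=\pi/2$ if $|\gamma_i|=1$. On the line $\omega=\ii\eta$, as $\eta\downarrow0$,
\begin{equation}\label{eq.ulimit}
y_i\sim\eta^{\gamma_i},\qquad
u_i\longrightarrow
\begin{cases}
\gamma_i(1-\ii\cot\phi_i),&\gamma_i\ne0,\\
0,&\gamma_i=0.
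\end{cases}
\end{equation}
In particular, \eqref{def.gamma} holds with $\gamma=\gamma(\tau)=\min_i\gamma_i$. Set
\[
\sigma:=\max_i|\gamma_i| .
\]

\begin{lemma}\label{lem.sigma}
We have $\sigma=|\gamma|$. If $\tau$ is regular, then $\gamma_i=\gamma$ and $m_i(\tau)\ne0$ for all $i$.
\end{lemma}

\begin{proof}
We work on the line $\omega=\ii\eta$. By \eqref{eq.im},
\begin{equation}\label{eq.mono}
m_i\not\to0\ \text{ and }\ i\to j\quad\Longrightarrow\quad\gamma_i\le\gamma_j .
\end{equation}
If $\tau$ is regular, then $m$ is bounded, and so is $1/m$ by \eqref{eq.DE}. By \eqref{eq.mono} and irreducibility, all $\gamma_i$ coincide.

If $\gamma<0$, then $|m|_\infty\lesssim\eta^{-|\gamma|}$, so \eqref{eq.DE} gives $|m_i|\gtrsim\eta^{|\gamma|}$ for all $i$. Hence $\gamma_i>|\gamma|$ forces $x_i\ne0$. By \eqref{eq.mono}, the set $\{i:\gamma_i>|\gamma|\}$ contains all successors of its elements. It is not the whole index set, so it is empty.
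\end{proof}

The following consequence of uniqueness is the source of all our lower bounds on exponents.

\begin{lemma}[No second solution]\label{lem.monodromy}
If $0<|\gamma_i|<1$ for all $i$, then $\bigcap_i\Theta_i\subset(-\pi,2\pi)$.
\end{lemma}

\begin{proof}
The intersection is an open interval containing $(0,\pi)$. If the claim fails, there is $\vartheta\in(0,\pi)$ such that $\vartheta+2\pi$ or $\vartheta-2\pi$ lies in every $\Theta_i$. Call this angle $\vartheta'$. Evaluate the Puiseux series of $m$ at $\omega^{1/n}=r^{1/n}e^{\ii\vartheta'/n}$, with $r>0$ small. By the identity theorem, the resulting vector solves \eqref{eq.DE} at $z=\tau+re^{\ii\vartheta}\in\Cp$. By \eqref{eq.lead} it lies in $\Cp^d$. It differs from $m(z)$, because $e^{\pm2\pi\ii\gamma_i}\ne1$. This contradicts Lemma~\ref{lem.unique}.
\end{proof}

\begin{proposition}[Gap for the exponents]\label{pro.gap}
At every real energy, $\sigma=0$ or $\sigma\ge1/3$.
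\end{proposition}

\begin{proof}
Suppose that $0<\sigma<1/3$, and take $\omega=\ii\eta$ with $\eta\downarrow0$. Since $\eta^\sigma\lesssim y_i\lesssim\eta^{-\sigma}$, we have
\begin{equation}\label{eq.rates}
\kappa_i\lesssim\eta^{1-\sigma},\qquad
P_{ij}\sim\eta^{\gamma_j-\min\{\gamma_l\,:\,i\to l\}}\gtrsim\eta^{2\sigma}\quad\text{whenever }i\to j .
\end{equation}

\textit{Step 1: A variance identity.}
Consider the random variable that equals $u_j$ with probability $P_{ij}$ and equals $1$ with probability $\kappa_i$. Let $V_i$ be its variance. By \eqref{eq.u},
\[
V_i=\sum_jP_{ij}|u_j|^2+\kappa_i-|u_i|^2,
\qquad\text{and}\qquad
V_i\ge P_{ij}P_{il}|u_j-u_l|^2\quad\text{for all }j,l .
\]
Let $p=p(\eta)$ be the left Perron vector of $P$, with $\langle p\rangle=1$ and eigenvalue $\lambda<1$. Then
\begin{equation}\label{eq.variance}
\sum_ip_iV_i=\sum_ip_i\kappa_i-(1-\lambda)\sum_ip_i|u_i|^2\lesssim\eta^{1-\sigma}.
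\end{equation}

\textit{Step 2: All successors of an index behave alike.}
Pass to a sequence $\eta\downarrow0$ along which $p$ converges, and let $J\ne\varnothing$ be the support of the limit. Take $i\in J$ and a successor $j$ of $i$ with minimal $\gamma_j$, so that $P_{ij}\sim1$. For any successor $l$ of $i$, \eqref{eq.rates} and \eqref{eq.variance} give
\[
|u_j-u_l|^2\lesssim\eta^{1-3\sigma}\longrightarrow0 .
\]
By \eqref{eq.ulimit}, $\gamma_l=\gamma_j$, and also $\phi_l=\phi_j$ if $\gamma_j\ne0$. It follows that $P_{il}\sim1$. Then $p_l\ge\lambda p_l\ge p_iP_{il}\gtrsim1$, so $l\in J$. By irreducibility $J$ contains every index, and the conclusion of this step holds for every $i$.

\textit{Step 3: The intervals $\Theta_i$ coincide.}
Let $i\to j$. If $\gamma_j=0$, then by Step 2 the function $(Sm)_i$ has a limit in $\Cp$, so $\gamma_i=0$. If $\gamma_j\ne0$, then Step 2 and $\gamma_j<1$ give
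\[
-\frac1{m_i}=x+c\,\omega^{\gamma_j}(1+o(1)),
\]
where $x$ is real and $c$ is a positive multiple of $c_j$. If $\gamma_j>0$ and $x\ne0$, we obtain $\gamma_i=\gamma_j$ and $c_i=c/x^2$. Otherwise we obtain $\gamma_i=-\gamma_j$ and $c_i=-1/c$. In both cases $|\gamma_i|=|\gamma_j|$ and $\Theta_i=\Theta_j$.

By irreducibility, $|\gamma_i|=\sigma$ for all $i$, and all $\Theta_i$ equal one interval of length $\pi/\sigma>3\pi$. This contradicts Lemma~\ref{lem.monodromy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.singular}]
By Lemma~\ref{lem.sigma}, the two meanings of $\sigma$ agree. The size of $m$ follows from \eqref{eq.lead}, and $\sigma\ge1/3$ is Proposition~\ref{pro.gap}. The mass $\tilde v_i(\{\tau\})=\lim_{\eta\downarrow0}\eta y_i$ is positive exactly when $\gamma_i=-1$.

Let $\sigma<1$, and let $c$ be the sum of the $c_i$ with $\gamma_i=-\sigma$. Each of these terms satisfies $\im(c_ie^{-\ii\pi\sigma/2})>0$, so $c\ne0$. The asymptotics of $\langle v\rangle$ hold with $\pi c_+=\im c$ and $\pi c_-=\im(ce^{-\ii\pi\sigma})$, and these cannot both vanish.

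Suppose that $v=0$ on $(\tau,\tau+\epsilon)$. Then all Puiseux coefficients of $m$ are real. Hence $\gamma_i\ne0$ and $\Theta_i=(0,\pi/|\gamma_i|)$ for all $i$, and Lemma~\ref{lem.monodromy} gives $\pi/\sigma\le2\pi$. If $v=0$ on $(\tau-\epsilon,\tau)$, the same argument applies with $\Theta_i=(\pi-\pi/|\gamma_i|,\pi)$.

The converse assertions are proved in Appendix~\ref{app}.
\end{proof}

\section{Singular Behavior at Edges and Cusps}\label{sec.edge}

Let $\tau$ be regular and put $x=m(\tau)$. By Lemma~\ref{lem.sigma}, the entries of $x$ are nonzero, and either $x\in\R^d$ or $x\in\Cp^d$. By continuity, $\rho(|x|^2S)\le1$. Near $(x,0)$, equation \eqref{eq.DE} takes the form $H(w,\omega)=0$, where
\[
H(w,\omega):=w+\frac1{(\tau+\omega)\one-\ba+Sw}.
\]
At a solution $w$, the differential of $H$ in $w$ is $I-w^2S$. If $I-x^2S$ is invertible, then $m$ is holomorphic at $\tau$. In that case $\tau$ is a gap energy if $x$ is real, and a bulk energy otherwise.

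Suppose that $I-x^2S$ is not invertible. By Lemma~\ref{lem.W},
\begin{equation}\label{eq.similar}
\rho(|x|^2S)=1,\qquad x^2S=D|x|^2SD^{-1}
\end{equation}
with $D$ diagonal and unitary. So $1$ is an algebraically simple eigenvalue of $x^2S$. Let $r$ and $l$ be right and left eigenvectors with $l^\top r=1$. If $x$ is real, we take $r,l>0$. Write
\[
\theta=l^\top(w-x),\qquad\theta(z)=l^\top(m(z)-x).
\]

\begin{lemma}[Scalar reduction]\label{lem.reduction}
There are holomorphic germs $W(\theta,\omega)$ and $f(\theta,\omega)$ at the origin, with real coefficients if $x$ is real, such that the following hold for $(w,\omega)$ near $(x,0)$.
\begin{enumerate}
\item[(a)] $H(w,\omega)=0$ if and only if $w=x+\theta r+W(\theta,\omega)$ and $f(\theta,\omega)=0$.
\item[(b)] $W=O(|\theta|^2+|\omega|)$, $f(\theta,0)=O(|\theta|^2)$ and $\partial_\omega f(0,0)=-l^\top x^2$.
\item[(c)] $\|K(z)\|\sim|\partial_\theta f(\theta(z),\omega)|^{-1}$ near $\tau$.
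\item[(d)] $|w-x-\theta r-W(\theta,0)|_\infty+|f(\theta,0)|\lesssim|H(w,0)|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=(I-rl^\top)H(w,\omega)\in\ker l^\top$. The matrix $I-x^2S$ is invertible on $\ker l^\top$. Hence $(\theta,h)$ are holomorphic coordinates for $w$ near $x$, depending holomorphically on $\omega$. In these coordinates,
\[
H=h+F(\theta,h,\omega)\,r,\qquad F=l^\top H .
\]
Let $x+\theta r+W(\theta,\omega)$ be the point with coordinates $(\theta,0)$, and let $f(\theta,\omega)=F(\theta,0,\omega)$. Then (a) and (d) are immediate. Part (b) follows by differentiating at the origin, using $(I-x^2S)r=0$, $l^\top(I-x^2S)=0$ and $\partial_\omega H(x,0)=-x^2$. The Jacobian of $(\theta,h)\mapsto(F,h)$ is bounded and block triangular, with diagonal blocks $\partial_\theta F$ and $I$. This gives (c).
\end{proof}

\begin{proposition}\label{pro.edge}
If $x$ is real and $I-x^2S$ is not invertible, then $\tau$ is an edge or a cusp as described in Theorem~\ref{thm.regular}. Moreover, for $w$ near $x$,
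\begin{equation}\label{eq.rough}
|w-x|_\infty\lesssim|H(w,0)|_\infty^{\gamma(\tau)} .
\end{equation}
\end{proposition}

\begin{proof}
Here $\partial_\omega f(0,0)<0$. So $f=0$ is equivalent to $\omega=\Omega(\theta)$, where $\Omega=O(|\theta|^2)$ is holomorphic with real coefficients. The germ $\Omega$ is not zero, because $m(z)$ provides solutions with $\omega\ne0$. Write $\Omega=b\,\psi(\theta)^k$, where $b\in\R\setminus\{0\}$, $k\ge2$, and $\psi(\theta)=\theta+O(|\theta|^2)$ has real coefficients. Then $\psi(\theta(z))=c\,\omega^{1/k}$ for a constant $c$ with $bc^k=1$. Hence $m$ is a holomorphic function of $\omega^{1/k}$, and
\[
m(z)=x+c\,r\,\omega^{1/k}+O(|\omega|^{2/k}).
\]
Since $r>0$, all $\Theta_i$ equal one interval of length $k\pi$. Lemma~\ref{lem.monodromy} gives $k\le3$.

If $k=3$, this interval must be $(-\pi,2\pi)$, so $\arg c=\pi/3$. On both sides of $\tau$ we then have
\[
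\pi v_i(\tau+\omega)=\tfrac{\sqrt3}{2}\,|c|\,r_i|\omega|^{1/3}+O(|\omega|^{2/3}).
\]
If $k=2$, then $\theta$ and $m$ are real on the side where $b\omega>0$. On the other side $c\,\omega^{1/2}$ is purely imaginary, and $\pi v_i(\tau+\omega)=|c|\,r_i|\omega|^{1/2}+O(|\omega|)$.

Finally, $|f(\theta,0)|\sim|\Omega(\theta)|\sim|\theta|^k$, so \eqref{eq.rough} follows from Lemma~\ref{lem.reduction}(d).
\end{proof}

\section{Bulk Stability}

\begin{proposition}\label{pro.bulk}
Let $x=m(\tau)\in\Cp^d$. Then $I-x^2S$ fails to be invertible if and only if $\tau$ is a resonance. In that case $m$ is holomorphic at $\tau$, and $\|K(z)\|\sim|z-\tau|^{-1}$ near $\tau$.
\end{proposition}

\begin{proof}
Put $y=\im x$. By \eqref{eq.im}, $|x|^2Sy=y$, so $\rho(|x|^2S)=1$. By \eqref{eq.similar}, the matrix $I-x^2S$ is non-invertible exactly when there are $D_1,\dots,D_d$ of modulus one with
\begin{equation}\label{eq.gauge}
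D_j=D_i\,\bar x_i/x_i\qquad\text{whenever }i\to j .
\end{equation}
On a strongly connected graph, such numbers exist exactly when the product of the factors $\bar x_i/x_i$ along every directed cycle equals $1$; see \cite[Lemma 5.3]{HSX}. This is the definition of a resonance.

Assume \eqref{eq.gauge}. For $|\lambda|<1$, define
\[
w_i(\lambda):=x_i+2\ii y_i\frac{D_i\lambda}{1-D_i\lambda}=\frac{x_i-\bar x_iD_i\lambda}{1-D_i\lambda}.
\]
All successors of $i$ have the same value of $D_j$, and $(Sy)_i=y_i/|x_i|^2$. Therefore
\[
\tau-a_i+(Sw(\lambda))_i
=-\frac1{x_i}+\frac{x_i-\bar x_i}{|x_i|^2}\cdot\frac{\bar x_iD_i\lambda}{x_i-\bar x_iD_i\lambda}
=-\frac1{w_i(\lambda)} .
\]
So $w(\lambda)$ is a nonconstant curve of solutions at $z=\tau$ that passes through $x$. By Lemma~\ref{lem.reduction}(a), $f(\theta,0)$ vanishes identically. Thus $f=\omega\tilde f$ with $\tilde f$ holomorphic. For $z\in\Cp$ near $\tau$ we get $\tilde f(\theta(z),\omega)=0$, and by Lemma~\ref{lem.reduction}(c),
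\[
\|K(z)\|\sim\frac1{|\omega|\,|\partial_\theta\tilde f(\theta(z),\omega)|}.
\]
On the line $\omega=\ii\eta$, \eqref{eq.KL} and \eqref{eq.upper} give $\|K\|\lesssim1/\eta$. Hence $\partial_\theta\tilde f(0,0)\ne0$, which proves the estimate for $K$. By the implicit function theorem, $\theta(z)$ is holomorphic at $\tau$, and so is $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.regular}]
The first paragraph of Section~\ref{sec.edge} and Propositions~\ref{pro.edge} and~\ref{pro.bulk} cover all cases. Near every regular energy, $m$ is a holomorphic function of $\omega^{1/k}$ with $k\le3$. This gives the H\"older bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.tree}]
On the real axis, $\im G_x=\pi|h_x|^{-2}\sum_{y\sim x}b_{xy}^2v_{xy}$. It therefore suffices to show that $h_x(\tau)\ne0$. By \eqref{eq.tree},
\[
m_{xy}h_y=b_{xy}^2m_{xy}m_{yx}-1=m_{yx}h_x .
\]
If one $h_x$ vanishes at $\tau$, then all of them do. The weights $b_{xy}^2|m_{xy}(\tau)|^2$ of opposite directed edges are then reciprocal. Let $B$ be the unweighted non-backtracking matrix. Pairing each closed non-backtracking walk with its reversal, and using $t+1/t\ge2$, we get $\tr(|m(\tau)|^2S)^n\ge\tr B^n$ for all $n$. Hence $\rho(|m(\tau)|^2S)\ge\rho(B)$. But $B$ is irreducible, its row sums are at least one, and some row sum is larger than one. So $\rho(B)>1$, which contradicts $\rho(|m(\tau)|^2S)\le1$.
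\end{proof}

\section{Proof of Theorem \ref{thm.linear}}

By Propositions~\ref{pro.edge} and~\ref{pro.bulk}, $\cX$ consists of the real energies at which $m$ is unbounded or $I-m^2S$ is not invertible. The Puiseux expansions of $m$ and $K$ show that $\cX$ has no accumulation point. It is bounded because $m\to0$ at infinity, so it is finite.

\textit{Case 1: Away from $\cX$.}
On $\{z\in\overline{\Cp}:\delta(z)\ge\epsilon\}$ the matrix $I-m^2S$ is continuous and invertible, and it tends to $I$ at infinity. Hence $\|K\|\sim1$ and $|m'|_\infty\lesssim1$. On bounded parts of this set, $|m_i|\sim1$ and so $\|L\|\sim1$.

\textit{Case 2: Resonances.}
Here $\gamma=0$. Proposition~\ref{pro.bulk} gives $\|L\|\sim\|K\|\sim|\omega|^{-1}$ and $|m'|_\infty\lesssim1$.

\textit{Case 3: Edges, cusps and singular energies.}
Here $\gamma\ne0$ and $\gamma<1$. By \eqref{eq.vertical}, we may take $\omega=\ii\eta$. Choose $i$ with $\gamma_i=\gamma$. By \eqref{eq.ulimit}, $|m_i'|\sim\eta^{\gamma-1}$ and $|y|_\infty\sim\eta^\gamma$. Then \eqref{eq.upper} and \eqref{eq.KL} give
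\[
|m'|_\infty\sim\|L\|\sim\eta^{\gamma-1},\qquad\|K\|\lesssim\eta^{\gamma-1}.
\]
Since $\min_ly_l\gtrsim\eta^\sigma$, the term subtracted in \eqref{eq.lower} is $O((1-|u_i|)\eta^{\gamma-\sigma})$. If $\sigma<1$, this is $o(\eta^{\gamma-1})$. If $\sigma=1$, then $\gamma_i=-1$ by Lemma~\ref{lem.sigma}. So $u_i\to-1$ by \eqref{eq.ulimit}, and the term is again $o(\eta^{\gamma-1})$. Hence $\|K\|\gtrsim\eta^{\gamma-1}$.

The three cases cover $\Cp$ and give all assertions of the theorem.\qed

\section{Proof of Theorem \ref{thm.nonlinear}}

The function $\cR\mapsto M(z\one+\cR)$ is defined for $|\cR|_\infty<\eta$. The main step is to enlarge this radius to the order of $\delta(z)$.

\begin{proposition}[Continuation in the residual]\label{pro.cont}
There is $c>0$ such that, for every $z\in\Cp$, the germ of $\cR\mapsto M(z\one+\cR)$ at $0$ extends to a holomorphic map $M_z$ on the polydisc $|\cR|_\infty<c\,\delta(z)$. This map satisfies
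\begin{equation}\label{eq.cont}
|M_z(\cR)-m(z)|_\infty\lesssim\|K(z)\|\,|\cR|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
Outside a fixed neighborhood of $\cX$, both $m$ and $K$ are bounded. There the implicit function theorem applies to $w+1/(z\one+\cR-\ba+Sw)=0$ with uniform constants, and gives the claim. It remains to consider $z$ near a fixed $\tau\in\cX$. Put $\zeta=\omega^{1/n}$ with $n$ as in Section~\ref{sec.exp}, so that $n\gamma$ is an integer. We substitute $\cR=\omega\xi$.

\textit{Step 1: A formal power series.}
For small $\xi\in\C^d$, expand
\[
M_i(z\one+\omega\xi)=m_i(z)+\sum_{\alpha\ne0}A_{i,\alpha}(z)\,\xi^\alpha .
\]
The differential of $M$ is $(M^{-2}-S)^{-1}$. Hence each $A_{i,\alpha}$ is a rational function of $z$ and $m(z)$, and so a convergent Laurent series in $\zeta$.

For $\omega=\ii\eta$, the left-hand side maps the unit polydisc in $\xi$ into $\Cp$. By the Schwarz lemma on lines through the origin, it differs from $m_i(z)$ by at most $2y_i$ when $|\xi|_\infty\le1/2$. Cauchy's estimate then gives
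\[
|A_{i,\alpha}(\tau+\ii\eta)|\le2^{1+|\alpha|}y_i\le C_\alpha\eta^{\gamma}.
\]
So $\zeta^{-n\gamma}A_{i,\alpha}$ contains no negative powers of $\zeta$, and
\[
Y_i(\zeta,\xi):=\sum_{\alpha\ne0}\zeta^{-n\gamma}A_{i,\alpha}\,\xi^\alpha
\]
is a formal power series in $(\zeta,\xi)$.

\textit{Step 2: Convergence.}
Choose a nonzero polynomial $q_i$ with $q_i(\bz,M_i(\bz))=0$. For large $N$,
\[
\zeta^N\,q_i\bigl(\tau\one+\zeta^n(\one+\xi),\ m_i+\zeta^{n\gamma}Y\bigr)
\]
is a polynomial in $Y$ whose coefficients are convergent power series in $(\zeta,\xi)$. It is not zero, since the image of $(\zeta,\xi)\mapsto\tau\one+\zeta^n(\one+\xi)$ has nonempty interior. Substitute $Y=Y_i$. The coefficient of each $\xi^\alpha$ is then a convergent series in $\zeta$ that vanishes for small $\zeta$ with $0<\arg\zeta<\pi/n$, so it is zero. Thus $Y_i$ is a root. By Lemma~\ref{lem.Artin}, $Y=(Y_1,\dots,Y_d)$ converges near a closed polydisc $|\zeta|,|\xi|_\infty\le\epsilon$.

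\textit{Step 3: The extension.}
For $z\in\Cp$ with $|\omega|<\epsilon^n$ and for $|\cR|_\infty<\epsilon|\omega|$, put
\[
M_z(\cR):=m(z)+\omega^\gamma\,Y(\omega^{1/n},\cR/\omega).
\]
Each Taylor coefficient of $M_z$ at $\cR=0$ agrees with that of $M(z\one+\cR)$ for $z$ close enough to $\tau$. Both coefficients are holomorphic in $z$, so they agree on the whole half-disc. Finally, $Y(\zeta,0)=0$ gives $|M_z(\cR)-m(z)|_\infty\lesssim|\omega|^{\gamma-1}|\cR|_\infty$. By \eqref{eq.linear-local}, this is \eqref{eq.cont}.
\end{proof}

\textit{Part (i).}
By the identity theorem, $w=M_z(\cR)$ satisfies $w(z\one+\cR-\ba+Sw)=-\one$ on the whole polydisc. So $M_z$ is a holomorphic right inverse of $w\mapsto\cR(w,z)$. By the chain rule, the latter map has an invertible differential at each point $M_z(\cR)$. Hence $(w,z)\mapsto(\cR(w,z),z)$ is locally injective at these points. Also, $M_z(\cR)$ is jointly continuous in $(z,\cR)$, because $M_{z'}(\cR)=M_z(\cR+(z'-z)\one)$ for $z'$ close to $z$.

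It follows that the set of $t$ with $g_t=M_{z_t}(\cR_t)$ is open and closed in $[0,1]$. Since $g_0$ and $z_0\one+\cR_0$ lie in $\Cp^d$, Lemma~\ref{lem.unique} gives $g_0=M(z_0\one+\cR_0)=M_{z_0}(\cR_0)$. So the set is all of $[0,1]$, and \eqref{eq.cont} proves (i).

\textit{Part (ii).}
Put $z_t=E+\ii t$. The function $\delta(z_t)$ is nondecreasing in $t$ and at least $\min\{1,t\}$, and $\delta(z)=|z-\tau|$. If $\cE<c|z-\tau|$, we apply (i) along the segment from $t=\eta_0$ to $t=\eta$ and use \eqref{eq.linear-local}.

Otherwise, let $t_*=2\cE/c$, which lies between $\eta$ and $\min\{1,\eta_0\}$. Part (i) applies on $[t_*,\eta_0]$, and $|z_{t_*}-\tau|\sim\cE$. This gives $|g_{t_*}-m(\tau)|_\infty\lesssim\cE^\gamma$. For $\eta\le t\le t_*$ we have $|z_t-\tau|\lesssim\cE$. As long as $g_t$ stays in a fixed small ball around $m(\tau)$, we therefore have $|H(g_t,0)|_\infty\lesssim\cE$, and \eqref{eq.rough} gives $|g_t-m(\tau)|_\infty\lesssim\cE^\gamma$. For small $\cE$, continuity prevents $g_t$ from leaving the ball. Since also $|m(z)-m(\tau)|_\infty\lesssim\cE^\gamma$, the claim follows.

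\textit{Part (iii).}
The differential of $g\mapsto\cR(g,\tau)$ at $m(\tau)$ is $m(\tau)^{-2}(I-m(\tau)^2S)$. By the assumption on $\ell$, the map $g\mapsto(\cR(g,z),\ell(g,z))$ has an injective differential at $(m(\tau),\tau)$. It is therefore bi-Lipschitz on a small ball around $m(\tau)$, uniformly for $z$ near $\tau$. Comparing its values at $g$ and $m(z)$ proves (iii).\qed

\appendix
\section{Examples with prescribed exponent}\label{app}

We prove the converse assertions of Theorem~\ref{thm.singular}, always with $\tau=0$. For any vector $b>0$, Brouwer's theorem gives a solution $0<w\le1/b$ of
\begin{equation}\label{eq.pos}
1/w=b+Sw .
\end{equation}
If $\ba=0$ and $b=t\one$, uniqueness gives $m(\ii t)=\ii w$.

\textit{The endpoints.}
Let $\ba=0$ and $b=t\one$. For $S=\bigl(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\bigr)$, equation \eqref{eq.pos} gives $t=w_2(t+w_2)^2$ and $w_1=1/(t+w_2)$. So $\sigma=1/3$, in agreement with \cite{KR,Kol}. For $S=\bigl(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\bigr)$, it gives $w_1w_2\le1/2$ and $tw_1=1-w_1w_2\ge1/2$. So $\sigma=1$.

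\medskip
Now fix coprime positive integers $p,q$ with $1/3<p/q<1$. Put $j=2p-q$, so that $|j|<p$. Define
\[
\nu(k):=-k-1\quad\text{for }|k|<p,\qquad\nu(-p):=j .
\]
Let $S^{p,q}$ be the $0$--$1$ matrix on $\{-p,\dots,p\}$ with edges $k\to-k$ for all $k$, and $k\to\nu(k)$ for $k\ne p$. The two indices of each pair $\{\pm n\}$ lead to each other. For $n<p$, the pair $n$ leads to the pair $n+1$, and also to the pair $n-1$ if $n\ge1$. The pair $p$ leads to the pair $|j|<p$. So $S^{p,q}$ is irreducible.

\begin{lemma}\label{lem.average}
Let $\beta_{-p},\dots,\beta_p$ be real numbers. Put $e_k=-\beta_k-\beta_{\nu(k)}$ for $k\ne p$, and $e_p=1-\beta_p$. Suppose that for every $k$,
\begin{equation}\label{eq.average}
e_k=e_{-k}\ge0,\qquad\beta_k+\beta_{-k}\le0,\qquad e_k>0\ \Longrightarrow\ \beta_k+\beta_{-k}=0 .
\end{equation}
Then $\beta_k=k/q$ for all $k$.
\end{lemma}

\begin{proof}
For $-p<k<p-1$ we have $\nu(\nu(k))=k$, so $e_k=e_{-k-1}=e_{k+1}$. Thus all $e_k$ with $|k|<p$ have a common value $e\ge0$.

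Suppose that $e=0$. Then $\beta_{-k}\le-\beta_k=\beta_{-k-1}$ for $|k|<p$. This gives
\[
\beta_{-p}\ge\beta_{-p+1}\ge\dots\ge\beta_{p-1}=-\beta_{-p}.
\]
Hence $\beta_{-p}\ge0$, so $\beta_p\le0$ and $e_p\ge1$. On the other hand $e_{-p}=\beta_{p-1}-\beta_j\le0$, a contradiction.

So $e>0$. For $|k|<p$ we get $\beta_{-k}=-\beta_k$ and $\beta_{-k-1}=\beta_{-k}-e$. It follows that $\beta_k=ke$ for $-p\le k<p$. Then $e_{-p}=(p-j)e>0$, so $\beta_p=pe$. Finally, $e_p=e_{-p}$ reads $1-pe=(p-j)e$, that is, $e=1/q$.
\end{proof}

\textit{The range $1/3<\sigma<1$.}
Take $S=S^{p,q}$, $\ba=0$ and $b=t\one$ with $t\downarrow0$. By the Puiseux expansion, $w_k\sim t^{-\beta_k}$ with $\beta_k\ge-1$. Equation \eqref{eq.pos} reads $1/w_k=w_{-k}+\varepsilon_k$, where $\varepsilon_k=t+w_{\nu(k)}$ for $k\ne p$ and $\varepsilon_p=t$. Hence
\begin{equation}\label{eq.balance}
w_k\varepsilon_k=1-w_kw_{-k}=w_{-k}\varepsilon_{-k},\qquad w_k\varepsilon_k\sim t^{e_k}.
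\end{equation}
These relations imply \eqref{eq.average}. By Lemma~\ref{lem.average}, $\sigma=\max_k\beta_k=p/q$.

\medskip
\textit{One-sided blow-up.}
Let $p/q\ge1/2$, so that $j\ge0$. Obtain $S$ from $S^{p,q}$ by deleting the index $0$. This matrix is still irreducible, since either $j\ge1$ or $p=1$. Each of its edges joins indices of opposite signs. Put
\[
(a_k,b_k)=(0,t)\quad\text{for }k>0,\qquad(a_k,b_k)=(-1,1-t)\quad\text{for }k<0,
\]
where $0<t<1$, and let $w$ solve \eqref{eq.pos}. Then the real vector $x_k=\operatorname{sign}(k)\,w_k$ solves \eqref{eq.DE} at $z=-t$.

Since $w^2Sw<w$, we have $\rho(x^2S)<1$. So $x$ extends to a holomorphic solution near $-t$, with derivative $(I-x^2S)^{-1}x^2>0$. This solution takes values in $\Cp^d$ just above $-t$, so it equals $m$. Thus $m(-t)=x$, and $v$ vanishes on $(-1,0)$.

Again $w_k\sim t^{-\beta_k}$ as $t\downarrow0$, by the Puiseux expansion. From \eqref{eq.pos} we get $w_k\lesssim1$ for $k<0$, then $w_k\gtrsim1$ for $k>0$, and $w_k\gtrsim t$ for all $k$. Put $\beta_0=0$ and $\varepsilon_k=1/w_k-w_{-k}$.
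\begin{itemize}
\item For $k>0$, the quantity $\varepsilon_k$ has the same form as before.
\item For $k<0$, we have $\varepsilon_k=1-t+w_{\nu(k)}$, with the last term omitted if $\nu(k)=0$. So $\varepsilon_k\sim t^{-\beta_{\nu(k)}}$.
\end{itemize}
Therefore \eqref{eq.balance} holds for all $k\ne0$, and it gives \eqref{eq.average} for these $k$. For $k=0$, \eqref{eq.average} holds because $\beta_0=0$ and $\beta_{-1}\le0$. Lemma~\ref{lem.average} gives $|m(-t)|_\infty\sim t^{-p/q}$, so $\sigma=p/q$.\qed

\end{document}
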